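\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\ent}{ent}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\bb}{\mathbf b}

\begin{document}
\title{Bratteli diagrams where random orders are loosely Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a Bratteli diagram with $M_n$ vertices at level $n$, in which the
entries of each incidence matrix are positive and have uniformly bounded
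ratios. We show that the Vershik map of a random order is almost surely
Kakutani equivalent to an irrational rotation if $\sum M_n^{-2/3}$ diverges,
and almost surely is not if the series converges. When the entries of each
matrix are equal, we obtain a trichotomy covering every growth rate. Either
the random map is Kakutani equivalent to a rotation; or it has zero entropy
and every Kakutani class has probability zero; or it is isomorphic to the
product of an odometer and a Bernoulli shift, whose entropy we compute.
\end{abstract}

\maketitle

\section{Introduction}

Here is a way to write a random text. Begin with $M_1$ letters. Make $M_2$
words, each of which lists all the letters in its own random order. Make
$M_3$ longer words, each of which lists all the previous words in its own
random order, and carry on forever. Two readers open the text at independent
random places and each copies out a long passage. Can they make their
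passages identical by crossing out a negligible proportion of the symbols?
And can they do so whichever generation of words is taken as the alphabet? We
shall see that they can precisely when $\sum_n M_n^{-2/3}=\infty$.

The recipe for the text is a \emph{Bratteli diagram} $B$ (Definition
\ref{def:diagram}), the random lists form an \emph{order} $\om$ on $B$, and
moving one symbol forward is the \emph{Vershik map} $T_\om$. The readers are
asking whether $T_\om$ is \emph{standard}, that is, Kakutani equivalent to an
irrational rotation (Definition \ref{def:kakutani}).

Every ergodic transformation can be written as a Vershik map \cite{vershik},
and so can every minimal homeomorphism of a Cantor set \cite{hps}. This makes
it natural to ask what kind of dynamical system a typical order produces.
Random orders were studied by Bezuglyi, Kwiatkowski and Yassawi \cite{bky} on
diagrams of finite rank, and by Janssen, Quas and Yassawi \cite{jqy} in
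infinite rank. For the diagrams of our opening paragraph, it is shown in
\cite{jqy} that a random order has a continuous Vershik map if and only if
$\sum 1/M_n=\infty$. Frick, Petersen and Shields \cite{fps} studied when a
random order gives a system topologically conjugate to an odometer. These
results are topological. On all the diagrams that we consider, however, every
order defines an ergodic measure-preserving transformation, continuous or
not, and we would like to know which one.

A basic way to sort ergodic transformations is by Kakutani equivalence, whose
theory is due to Feldman \cite{feldman}, Katok \cite{katok}, and Ornstein,
Rudolph and Weiss \cite{orw}. Transformations of finite rank are standard
\cite{orw}, as are the Pascal adic map \cite{jr} and several of its relatives
\cite{frick}. Feldman built the first non-standard transformation of zero
entropy, from words designed to match each other badly. Words of this kind
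also give uncountably many inequivalent examples \cite{orw}, and examples of
very low complexity \cite{cjks}. Between finite rank and such designed
examples lies the question of how fast a diagram must grow before a typical
order stops being standard.

We answer this question for \emph{balanced} diagrams, a family which includes
the diagrams above and the impartial diagrams of \cite{jqy}. Theorem
\ref{thm:dichot} says that a random Vershik map is standard if and only if
$\sum M_n^{-2/3}=\infty$. No regularity is asked of the sequence $(M_n)$. So
continuity is lost just beyond $M_n=n$, but the Kakutani class does not
change until just beyond $M_n=n^{3/2}$.

We then describe what happens past this threshold. The answer depends on
\[
H=\liminf_{n\to\infty}\frac{\log M_n}{h_n},
\]
where $h_n$ is the least number of paths from the root to a vertex at level
$n$. If $H=0$, then every Kakutani class has probability zero (Theorem
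\ref{thm:null}), so that two independent orders give inequivalent maps. If
$H>0$ and the entries of each incidence matrix are equal, the randomness
disappears again: almost all orders give the same transformation up to
isomorphism, namely an odometer times the Bernoulli shift of entropy $H$
(Theorem \ref{thm:bernoulli}). For these diagrams, which include all those of
the opening paragraph, the result is a complete trichotomy (Corollary
\ref{cor:trichot}). For other balanced diagrams with $H>0$ we prove that the
map is not standard, but we do not identify it.

At a single level of the diagram, the exponent $2/3$ comes from a path that
collects random points while paying a Dirichlet energy. This is the
entropy-controlled last-passage percolation of Berger and Torri \cite{bt};
see also \cite{bsv}. Lemma \ref{lem:chains} is a version of their first
moment bound. The main work here is to show that the lower levels of the
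diagram impose such an energy on the higher ones, and that the effects of
infinitely many levels add up.

\section{Bratteli diagrams, Vershik maps and Kakutani equivalence}

This section fixes notation and states the results that we quote.

\subsection{Bratteli diagrams}

\begin{definition}\label{def:diagram}
A \emph{Bratteli diagram} $B$ consists of finite vertex sets
$V_0,V_1,\dots$, where $V_0$ contains only the \emph{root}, together with
$f^{(n)}_{u,w}$ edges from each $w\in V_n$ into each $u\in V_{n+1}$. The
source of an edge $e$ is written $s(e)$. We put $M_n=|V_n|$, and we assume
that $M_n\ge2$ for $n\ge1$.
\end{definition}

\begin{definition}
We call $B$ \emph{balanced} if there are positive integers $r$ and $m_n$ such
that $m_n\le f^{(n)}_{u,w}\le rm_n$ for all $n$, $u$ and $w$. We call $B$
\emph{uniform} if we can take $r=1$.
\end{definition}

From now on $B$ is balanced. The letters $c$ and $C$ denote positive
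constants, depending only on $r$ unless we say otherwise. Let $L_n=m_nM_n$,
so that a vertex of $V_{n+1}$ receives between $L_n$ and $rL_n$ edges. Let
$h(v)$ be the number of paths from the root to $v$, and let
$h_n=\min_{v\in V_n}h(v)$. From $h(u)=\sum_wf^{(n)}_{u,w}h(w)$ we get, for
$w\in V_n$ and $u\in V_{n+1}$,
\begin{equation}\label{eq:heights}
h(w)\le rh_n,\qquad L_nh_n\le h(u)\le r^2L_nh_n,
\end{equation}
and
\begin{equation}\label{eq:fractions}
\frac1r\,\frac{h(w)}{\sum_{w'\in V_n}h(w')}
\le\frac{f^{(n)}_{u,w}h(w)}{h(u)}\le\frac{r^2}{M_n}.
\end{equation}

Let $X_B$ be the space of infinite paths from the root. A probability measure
on $X_B$ is \emph{tail-invariant} if any two finite paths from the root to the
same vertex define cylinders of equal measure. The middle terms of
\eqref{eq:fractions} form a stochastic matrix, and the lower bound shows that
it contracts total variation distance by a factor $1-1/r$. Hence there is
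exactly one tail-invariant probability measure $\mu$. By the upper bound, a
$\mu$-random path visits a given vertex of $V_n$ with probability at most
$r^2/M_n$.

\subsection{Orders and Vershik maps}

\begin{definition}
An \emph{order} $\om$ on $B$ is a choice, for each vertex $v$ other than the
root, of a linear order $\om_v$ on the edges into $v$. We write $\PP$ for the
completed product measure under which the $\om_v$ are independent and uniform.
By \emph{$\om$ up to level $n$} we mean the $\om_v$ with
$v\in V_1\cup\dots\cup V_n$.
\end{definition}

Two paths to the same vertex are compared at the last edge where they differ.
If some edge of $x\in X_B$ is not maximal, the \emph{Vershik map} $T_\om$
replaces the shortest non-maximal initial segment of $x$ by the next path to
the same vertex. The maximal and the minimal infinite paths form $\mu$-null
sets, so $T_\om$ is an invertible measure-preserving transformation of
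$(X_B,\mu)$. An invariant probability measure which gives no mass to these
paths is tail-invariant, and so equals $\mu$. In particular $T_\om$ is
ergodic.

\subsection{Names, blocks and cells}\label{sec:cells}

Fix $k\ge1$, and take as alphabet the set of paths from the root to $V_k$.
The \emph{name} of $x\in X_B$ is the sequence whose $j$th symbol, for
$j\ge0$, consists of the first $k$ edges of $T_\om^jx$; we speak of it only
when all these iterates are defined. For $n\ge k$ and $v\in V_n$, list the
paths from the root to $v$ in increasing order and keep the first $k$ edges
of each. This gives a word $\bb(v)$ of length $h(v)$, called an
\emph{$n$-block}, which depends only on $\om$ up to level $n$. Positions in a
word are numbered from $0$. If $u\in V_{n+1}$, then $\bb(u)$ is the
concatenation of the blocks $\bb(s(e))$ over the edges $e$ into $u$, in the
order $\om_u$. We write $a(e)$ for the position where the block of $e$ starts.

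A name consists of the end of an $n$-block followed by complete $n$-blocks.
For a $\mu$-random point, the joint law of the vertices of these blocks and
of the starting position in the first one does not depend on $\om$ up to
level $n$. Names contain at most $rh_nM_n^{N/h_n+2}$ different words of length
$N$, so the entropy satisfies
\begin{equation}\label{eq:entropy}
\ent(T_\om)\le H=\liminf_{n\to\infty}\,(\log M_n)/h_n
\quad\text{for every }\om.
\end{equation}

Write one word along the horizontal axis and another along the vertical axis.
A \emph{rectangle} is a product $R=I\times J$ of real intervals, closed on the
left and open on the right. We always write $p$ and $q$ for its side lengths,
and
\[
l=p+q,\qquad d=p-q.
\]
Let $\lcs(R)$ be the length of the longest common subsequence of the two
subwords that occupy the integer positions in $I$ and in $J$.

When both words are divided into $n$-blocks, the rectangle formed by a block
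of each is called a \emph{cell}. It is a \emph{twin cell} if the two blocks
belong to the same vertex, and its lower left corner is then a \emph{twin
point}. A \emph{staircase} is a sequence of cells, each immediately to the
right of or immediately above the one before. We use two simple facts.

\begin{enumerate}[(A)]
\item If a monotone path between the extreme corners of $R$ is cut into
pieces, then $\lcs(R)$ is at least the sum of $\lcs$ over the rectangles
spanned by the pieces.
\item If $R$ is non-empty with integer corners, then equality holds in (A) for
some pieces with integer endpoints that lie in the closures of the successive
cells of a staircase, one piece to a cell. This staircase has at most
$l/h_n+3$ cells.
\end{enumerate}

For (B), draw a longest common subsequence as a lattice path with a diagonal
step at each matched pair, and cut it where it changes cell, allowing pieces
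that are single points. The count holds because an interval of length $p$
meets at most $p/h_n+2$ blocks.

\subsection{Kakutani equivalence}

\begin{definition}\label{def:kakutani}
Two ergodic invertible transformations of Lebesgue probability spaces are
\emph{Kakutani equivalent} if their first return maps to some sets of positive
measure are isomorphic. A transformation is \emph{standard} if it is Kakutani
equivalent to an irrational rotation. It is \emph{loosely Bernoulli} if it is
standard or Kakutani equivalent to a Bernoulli shift.
\end{definition}

Compare the names of two independent $\mu$-random points, and set
\[
\gamma_k(\om)=\lim_{N\to\infty}\frac1N\iint\lcs\big([0,N)^2\big)\,d\mu\,d\mu.
\]
The limit exists by superadditivity.

\begin{theorem}[\cite{katok,orw}]\label{thm:criterion}
\leavevmode
\begin{enumerate}[(i)]
\item $T_\om$ is standard if and only if $\gamma_k(\om)=1$ for every $k$.
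\item An aperiodic ergodic transformation of finite rank is standard. In
particular, if $\liminf M_n<\infty$ then every $T_\om$ is standard.
\end{enumerate}
\end{theorem}

Part (i) is Katok's criterion. In its usual form it asks that, for each finite
partition, each $\epsilon>0$ and all large $N$, a set of $N$-names of measure
at least $1-\epsilon$ lie within $\epsilon$ of a single word in the metric
$\bar f=1-\lcs/N$. Markov's inequality and the triangle inequality turn this
into the condition on $\gamma_k$, and the partitions by the first $k$ edges
suffice because they increase to the whole $\sigma$-algebra.

We also need Thouvenot's factor theorem. An account of the relative theory to
which it belongs is given in \cite{austin}.

\begin{theorem}[\cite{thouvenot}]\label{thm:thouvenot}
Let $S$ be ergodic with zero entropy. A factor of the product of $S$ and a
Bernoulli shift, whose $\sigma$-algebra contains that of $S$, is isomorphic to
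the product of $S$ and a (possibly trivial) Bernoulli shift. The Bernoulli
shifts may have infinite entropy.
\end{theorem}

\section{The size of certain sets of orders}

Here we estimate some probabilities that involve only one level. Fix $n\ge k$
and write $M$, $m$, $L$ and $h$ for $M_n$, $m_n$, $L_n$ and $h_n$. If a vertex
of $V_{n+1}$ receives $L'$ edges and $g\le L'$, then
\begin{equation}\label{eq:falling}
L'(L'-1)\cdots(L'-g+1)\ge (L'!)^{g/L'}\ge(L/3)^g.
\end{equation}

\begin{lemma}\label{lem:position}
Let $u\in V_{n+1}$.
\begin{enumerate}[(i)]
\item For distinct edges $e_1,\dots,e_g$ into $u$ and any integers
$j_1,\dots,j_g$,
\[
\PP\big(\lfloor a(e_i)/h\rfloor=j_i\text{ for all }i\big)\le(3/L)^g.
\]
\item For an edge $e$ into $u$ and a half-open interval $I\subset[0,h(u))$ of
length at least $rh$, we have $\PP(a(e)\in I)\ge|I|/(2r^2Lh)$.
\end{enumerate}
\end{lemma}

\begin{proof}
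(i) Different blocks start at least $h$ apart, so we may assume that
$j_1<\dots<j_g$. Condition on the relative order of the other edges. By
\eqref{eq:falling} there are at least $(L/3)^g$ equally likely ways to insert
$e_1,\dots,e_g$. At most one of them succeeds. Indeed the $e_i$ must appear in
this order, and once $e_1,\dots,e_{i-1}$ are placed, different slots for $e_i$
give values of $a(e_i)$ at least $h$ apart.

(ii) Condition in the same way. There are at most $rL$ equally likely values
of $a(e)$, and they cut $[0,h(u))$ into intervals of length at most $rh$. At
least $\lfloor|I|/(rh)\rfloor\ge|I|/(2rh)$ of them lie in $I$.
\end{proof}

\begin{lemma}\label{lem:twins}
Compare $\bb(u)$ and $\bb(u')$, where $u\ne u'$ are in $V_{n+1}$. Let $Q$ and
$Q'$ be squares of side $Wh$, with $W\ge r$. The expected number of twin points
in $Q$ is at most $CW^2/M$, and it is at least $cW^2/M$ if
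$Q\subset[0,h(u))\times[0,h(u'))$. The expected number of pairs of distinct
twin points, one in $Q$ and one in $Q'$, is at most $CW^4/M^2$.
\end{lemma}

\begin{proof}
The twin points are the points $(a(e),a(e'))$, where $e$ enters $u$, $e'$
enters $u'$ and $s(e)=s(e')$. There are between $Mm^2$ and $r^2Mm^2$ such
pairs, and the orders at $u$ and $u'$ are independent. By Lemma
\ref{lem:position}(i), $g$ distinct edges into one vertex start in $g$ given
intervals of length $Wh$ with probability at most $(9W/L)^g$. Since $L=mM$,
this and Lemma \ref{lem:position}(ii) give the first two bounds.

For the third, pairs of twin points that use four different edges contribute
at most $(r^2Mm^2)^2(9W/L)^4$. Those that share an edge contribute at most
$2r^3Mm^3(9W/L)^3$. Both quantities are at most $CW^4/M^2$.
\end{proof}

The next lemma says that a path cannot visit many rare cells without bending a
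great deal. Let $K=r^2L$. A \emph{chain} of length $g\ge1$ is a sequence of
points $(i_t,j_t)\in\{0,\dots,K-1\}^2$ with $i_1\le\dots\le i_g$ and
$j_1<\dots<j_g$. For $t<g$, let $l_t\ge1$ be the sum, and $d_t$ the
difference, of $i_{t+1}-i_t$ and $j_{t+1}-j_t$. The \emph{energy} of the chain
relative to a slope $\sigma$ is
\[
\mathcal E_\sigma=\sum_{t<g}(d_t-\sigma l_t)^2/l_t.
\]
Let $\Sigma$ be the set of multiples of $1/K$ in $[-1,1]$.

\begin{lemma}\label{lem:chains}
Let $1/M\le\rho\le1$, let $A_0,\dots,A_{K-1}$ be subsets of $V_n$ of size at
most $\rho M$, and let $u'\in V_{n+1}$. Mark the point $(i,j)$ if some edge
$e'$ into $u'$ has $\lfloor a(e')/h\rfloor=j$ and $s(e')\in A_i$. With
probability at least $1-L^{-4}$, every chain of marked points satisfies
\[
2rg-\frac{\mathcal E_\sigma}{1000r}\le C_0\,\rho^{2/3}L
\quad\text{for all }\sigma\in\Sigma,
\]
where $C_0$ depends only on $r$.
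\end{lemma}

\begin{proof}
By Lemma \ref{lem:position}(i), all the points of a given chain are marked with
probability at most $(\rho M\cdot rm\cdot3/L)^g=(3r\rho)^g$. For $\kappa>0$
define
\[
F=\sum_{\sigma\in\Sigma}\ \sum_{\text{marked chains}}
\exp\Big(2rg-\frac{\mathcal E_\sigma}{1000r}-\kappa\sum_{t<g}l_t\Big).
\]
Summing over one step of a chain gives, for any $\sigma$,
\[
\sum_{l\ge1}\sum_{d\in\Z}\exp\Big(-\frac{(d-\sigma l)^2}{1000rl}-\kappa l\Big)
\le C\sum_{l\ge1}\sqrt l\,\exp(-\kappa l)\le C'\kappa^{-3/2}.
\]
Choose $\kappa$ so that $3r\rho\exp(2r)\,C'\kappa^{-3/2}=1/2$; it is then a
constant multiple of $\rho^{2/3}$. Summing over $\sigma$, the first point and
the length of the chain, we find that $\E F\le CK^3$. So $F\le CK^3L^4$ with
probability at least $1-L^{-4}$. On this event every marked chain has
\[
2rg-\frac{\mathcal E_\sigma}{1000r}\le2K\kappa+\log(CK^3L^4),
\]
because $\sum l_t\le2K$. As $\rho^{2/3}L\ge L^{1/3}$, the right side is at most
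a constant multiple of $\rho^{2/3}L$.
\end{proof}

\section{Diagrams whose orders are almost always standard}

\begin{theorem}\label{thm:dichot}
Let $B$ be a balanced Bratteli diagram.

If $\sum_nM_n^{-2/3}=\infty$, then $T_\om$ is standard for $\PP$-almost every
$\om$.

If $\sum_nM_n^{-2/3}<\infty$, then $T_\om$ is not standard for $\PP$-almost
every $\om$.
\end{theorem}

The idea of the proof is as follows. One cell in $M_n$ is a twin, so a
straight path matches a proportion of about $1/M_n$ of the symbols by means of
twin cells. A path that bends can do better. Over a distance of $\Lambda$
cells, a sideways excursion of $W$ cells finds a twin once
$\Lambda W\approx M_n$. The excursion changes the slope by $W/\Lambda$, which
harms the matching made at lower levels. But the harm is quadratic in the
change of slope, so it amounts to only about $W^2/\Lambda$ cells. Gain and
loss balance when $W\approx M_n^{1/3}$ and $\Lambda\approx M_n^{2/3}$, and
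level $n$ then contributes a proportion of about $M_n^{-2/3}$.

To justify the quadratic cost, we estimate $\lcs$ for rectangles of all shapes
at once. There is one induction on the level for each half of the theorem. We
put
\[
\rho_n=\frac1{M_n}+\frac1{M_{n-1}}.
\]

\subsection{Slowly growing diagrams}

Fix $k$, and let $D(R)=l-2\lcs(R)$. Then $D(R)\le l$, and $D$ vanishes on a
twin cell. By (A), $D$ is subadditive along monotone paths. For $t>0$ define a
Euclidean norm on the plane by
\[
\|(p,q)\|_t^2=t^2(p+q)^2+(p-q)^2.
\]
For $n\ge k$, let $\mathcal P_n(t)$ be the following statement: for all
distinct $v,v'\in V_n$ and every rectangle
$R\subset[0,h(v))\times[0,h(v'))$, the comparison of $\bb(v)$ with $\bb(v')$
satisfies
\[
\E D(R)\le\|(p,q)\|_t+2h_{n-1}.
\]
The statement gets weaker as $t$ increases, and $\mathcal P_n(1)$ is always
true.

\begin{proposition}\label{prop:slow}
Suppose that $M_n\to\infty$, and let $0<\eta<1$. There are $c_\eta,C_\eta>0$,
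depending only on $r$ and $\eta$, such that for all large $n$ and all
$t\in[\eta,1]$, the statement $\mathcal P_n(t)$ implies
$\mathcal P_{n+1}(t')$, where
\[
t'^2=t^2-c_\eta M_n^{-2/3}+C_\eta\rho_n.
\]
\end{proposition}

\begin{proof}
Write $h=h_n$, $M=M_n$ and $\|\cdot\|=\|\cdot\|_t$. Fix distinct
$u,u'\in V_{n+1}$ and a rectangle $R$. For large $n$ we shall have
$t'^2\ge\eta^2/2$. If $\min(p,q)\le\eta^2l/8$, it follows that
$\|(p,q)\|_{t'}^2=t'^2l^2+l^2-4pq\ge l^2$, and there is nothing to prove. So
assume that $p,q>\eta^2l/8$.

Let $\epsilon>0$ be a small constant, to be chosen in terms of $r$ and $\eta$.
Define $W$ and $\Lambda$ by
\[
\Lambda=150\,W^2/\eta^3,\qquad\Lambda W=\epsilon M.
\]
Thus $\Lambda$ is a constant multiple of $M^{2/3}$, and both $W$ and
$\Lambda/W$ tend to infinity with $n$. Cut the diagonal of $R$ into
$\lfloor l/(\Lambda h)\rfloor$ equal segments and a remainder, so that each
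segment runs from some point $y$ to $y+\xi$, where the coordinates of $\xi$ sum
to $\Lambda h$. Both coordinates of $\xi$ exceed $\eta^2\Lambda h/8$, and so
exceed $4Wh$ for large $n$.

\emph{Looking for a twin.} Fix one segment. Let $U_0$ be the union of the
squares of side $Wh$ with lower left corners $y+s\xi$, where
$s=\frac13+2jW/\Lambda\le\frac12$ and $j=0,1,\dots$. These squares are
disjoint, there are at least $\Lambda/(12W)$ of them, and any cell whose lower
left corner is in $U_0$ lies in the rectangle spanned by the segment. Let
$U\supset U_0$ be the set of points within $3Wh$ of the segment in the maximum
norm. It is covered by $C\Lambda/W$ squares of side $Wh$. Let $Y_0$ and $Y$
count the twin points in $U_0$ and $U$. By Lemma \ref{lem:twins},
\[
\E Y_0\ge c_1\epsilon,\qquad\E\,Y(Y-1)\le C_1\epsilon^2,
\]
with constants depending only on $r$. Hence
$\PP(Y_0\ge1)\ge c_1\epsilon-C_1\epsilon^2$.

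\emph{The detour.} If $Y_0\ge1$, choose a twin point $z\in U_0$. Let
$\tau=(h',h')$ be the diagonal of its cell, so that $h\le h'\le rh$. Replace the
segment by the polygonal path through $y$, $z$, $z+\tau$ and $y+\xi$. Write
$z=y+s\xi+\zeta$, with $\frac13\le s\le\frac12$ and $\zeta\in[0,Wh]^2$. To the
first and last legs we apply the inequality
\[
\|x+x'\|\le\|x\|+\frac{\langle x,x'\rangle}{\|x\|}+\frac{\|x'\|^2}{2\|x\|},
\]
with $x=s\xi$ and $x=(1-s)\xi$ respectively. The terms linear in $\zeta$
cancel. We have $\eta\Lambda h\le\|\xi\|\le\sqrt2\,\Lambda h$ and
$\langle\xi,\tau\rangle=2t^2\Lambda hh'$, while $\|\zeta\|^2\le8W^2h^2$ and
$\|\zeta+\tau\|^2\le32W^2h^2$. Therefore
\begin{equation}\label{eq:saving}
\|s\xi+\zeta\|+\|(1-s)\xi-\zeta-\tau\|
\le\|\xi\|-\sqrt2\,\eta^2h+\frac{60W^2h}{\eta\Lambda}
\le\|\xi\|-\eta^2h.
\end{equation}
Every cell that the detour meets has its lower left corner in $U$. So the
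number of twin cells it meets, besides the chosen one, is at most
$Y-1\le Y(Y-1)$.

\emph{The total cost.} Make a detour on every segment with $Y_0\ge1$. Cut the
resulting monotone path at the cell boundaries and at the ends of the segments.
This gives at most $2l/h+3$ straight pieces. They depend only on $\om_u$ and
$\om_{u'}$, and so are independent of $\om$ up to level $n$. We bound $D$ on
each piece as follows.
\begin{itemize}
\item The diagonal of a chosen twin cell contributes $0$.
\item A piece in a non-twin cell contributes, in conditional expectation, at
most its norm plus $2h_{n-1}$, by $\mathcal P_n(t)$.
\item The pieces in any other twin cell contribute at most $2rh$ together.
\end{itemize}
By Lemma \ref{lem:twins}, applied to squares of side $rh$, the expected number
of twin cells that meet the original diagonal is at most $C(l/h+1)/M$. Choose
$\epsilon$ so that
\[
c_2=\eta^2c_1\epsilon-(1+2r)C_1\epsilon^2
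\]
lies in $(0,1)$. By \eqref{eq:saving}, the expected saving on each segment,
after paying for the other twin cells on its detour, is at least $c_2h$. Thus
\begin{align*}
\E D(R)&\le\|(p,q)\|-c_2h\Big(\frac l{\Lambda h}-1\Big)+\frac{C(l+h)}M
+2h_{n-1}\Big(\frac{2l}h+3\Big)\\
&\le\|(p,q)\|+(\theta_+-\theta_-)\,l+2h
\end{align*}
for large $n$, where $\theta_-=c_2/\Lambda$ and $\theta_+=C'\rho_n$. Here we
used $h_{n-1}\le h/M_{n-1}$.

Finally, $\nu=\|(p,q)\|/l$ lies in $[\eta,\sqrt2]$. For large $n$ we have
$\theta_-\le\eta$ and $\theta_+\le1$, and then
$(\nu+\theta_+-\theta_-)^2\le\nu^2-\eta\theta_-+4\theta_+$. This gives
$\mathcal P_{n+1}(t')$ with $t'^2=t^2-\eta\theta_-+4\theta_+$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:dichot}]
By Theorem \ref{thm:criterion}(ii) we may assume that $M_n\to\infty$. Fix $k$
and $\eta$. Since $1/M_n=o(M_n^{-2/3})$, the series
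$\sum_n(c_\eta M_n^{-2/3}-C_\eta\rho_n)$ diverges to $+\infty$. Start with $t=1$
at any large level and apply Proposition \ref{prop:slow} repeatedly, replacing
$t'$ by $1$ whenever $t'>1$. After finitely many steps $t$ falls below $\eta$.
Hence $\mathcal P_n(\eta)$ holds for infinitely many $n$.

For such an $n$, compare the names of two independent random points, with $\om$
random too. Cut the diagonal of $[0,N)^2$ at the boundaries of the cells of
level $n$. The cells and their vertices are independent of $\om$ up to level
$n$. At any given time, the two names are in blocks of the same vertex with
probability at most $r^2/M_n$. Using $\mathcal P_n(\eta)$ in the non-twin cells
and $D\le l$ in the twin cells, we get
\[
\E D\big([0,N)^2\big)\le2\eta N+\frac{2r^2N}{M_n}
+2h_{n-1}\Big(\frac{2N}{h_n}+3\Big).
\]
So $1-\E\gamma_k\le\eta+r^2/M_n+2/M_{n-1}$. Letting $n\to\infty$ and then
$\eta\to0$ shows that $\gamma_k=1$ almost surely. Now apply Theorem
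\ref{thm:criterion}(i).
\end{proof}

\subsection{Quickly growing diagrams}\label{sec:quick}

Suppose that $\sum M_n^{-2/3}<\infty$, so that $\sum\rho_n^{2/3}<\infty$. Given
$k\ge2$, define for $n\ge k$
\[
\delta_k=0,\qquad\delta_{n+1}=(C_0+3)\rho_n^{2/3},\qquad
\beta_n=\frac1{100}+\sum_{k\le j<n}\delta_j.
\]
We only consider values of $k$ so large that $M_n\ge6$ and $\beta_n\le1/50$ for
all $n\ge k$. Let
\[
\Phi_n(R)=\beta_nl-\frac{d^2}{100\,l},
\]
where a quotient by $l=0$ is read as $0$. Note that $0\le\Phi_n(R)\le l/50$.

\begin{definition}
Two vertices $v,v'\in V_n$ are \emph{separated} if the comparison of $\bb(v)$
with $\bb(v')$ satisfies $\lcs(R)\le\Phi_n(R)+\delta_nh_n$ for every rectangle
$R\subset[0,h(v))\times[0,h(v'))$ with integer corners. Otherwise they are
\emph{close}. Level $n$ is \emph{sparse} if each vertex of $V_n$ is close to at
most $\rho_nM_n$ vertices, counting itself.
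\end{definition}

Closeness is symmetric, and depends only on $\om$ up to level $n$. Level $k$ is
sparse, since blocks of different vertices of $V_k$ have no symbol in common.

\begin{proposition}\label{prop:quick}
Fix $\om$ up to level $n\ge k$, and suppose that level $n$ is sparse. Then level
$n+1$ is sparse with probability at least $1-6/M_n^2$.
\end{proposition}

\begin{proof}
Write $h$, $M$ and $L$ for $h_n$, $M_n$ and $L_n$. Fix $u\in V_{n+1}$ and
condition on $\om_u$. For each $i$ there is at most one edge $e$ into $u$ with
$\lfloor a(e)/h\rfloor=i$. Let $A_i$ be the set of vertices close to its source,
or the empty set if there is no such edge. Let $u'\ne u$. We claim that if the
conclusion of Lemma \ref{lem:chains} holds for $u'$, with $\rho=\rho_n$, then
$u$ and $u'$ are separated.

Take a non-empty rectangle $R$ with integer corners, and cut it into pieces
along a staircase as in (B). Call a cell close if its two vertices are close.
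Let $g$ be the number of $n$-blocks of $\bb(u')$ that belong to some close cell
of the staircase. The pieces in close cells match at most $grh$ symbols
altogether. Since $\Phi_n\ge0$,
\begin{equation}\label{eq:pieces}
\lcs(R)\le\sum_{\text{pieces}}\Phi_n+\delta_n(l+3h)+grh.
\end{equation}

For each of the $g$ blocks choose one close cell of the staircase, say with
lower left corner $(a(e),a(e'))$. The points
$(\lfloor a(e)/h\rfloor,\lfloor a(e')/h\rfloor)$ form a marked chain. Now merge
consecutive pieces, keeping only the cuts at the starting points of the $g$
pieces in the chosen cells. Merging cannot decrease $\sum\Phi_n$, because
$d^2/l$ is subadditive. Put $\sigma_0=d/l$. If a merged piece has parameters
$l'$ and $d'$, then
\[
\sum_{\text{merged pieces}}\Phi_n
=\Phi_n(R)-\frac1{100}\sum_{\text{merged pieces}}\frac{(d'-\sigma_0l')^2}{l'}.
\]

Choose $\sigma\in\Sigma$ within $1/K$ of $\sigma_0$. Each cut, divided by $h$,
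differs from the corresponding point of the chain by a vector in $[0,2r]^2$. So
the merged piece between the $t$th and the $(t+1)$st cuts satisfies
\[
\frac{l'}h\le l_t+4r\le5rl_t,\qquad
\Big|\frac{d'-\sigma_0l'}h-(d_t-\sigma l_t)\Big|\le4r+\frac{l_t}K\le6r.
\]
Using $x^2\ge\frac12y^2-(x-y)^2$, we obtain
\[
\frac{(d'-\sigma_0l')^2}{l'}\ge
h\Big(\frac{(d_t-\sigma l_t)^2}{10rl_t}-8r\Big).
\]
Substitute this in \eqref{eq:pieces}, taking $\mathcal E_\sigma=0$ if $g=0$:
\begin{align*}
\lcs(R)&\le\Phi_n(R)+\delta_nl+3\delta_nh
+h\Big(2rg-\frac{\mathcal E_\sigma}{1000r}\Big)\\
&\le\Phi_{n+1}(R)+(3+C_0\rho_n^{2/3}L)\,h
\le\Phi_{n+1}(R)+\delta_{n+1}h_{n+1}.
\end{align*}
This proves the claim.

Given $\om_u$, the vertices $u'\ne u$ are therefore close to $u$ independently,
each with probability at most $M^{-4}$. Let $J=\lceil M_{n+1}/M\rceil$. The
probability that some $u$ is close to $J$ or more other vertices is at most
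\[
M_{n+1}\binom{M_{n+1}}JM^{-4J}\le JM\,(3M^{-3})^J\le(6M^{-2})^J\le6M^{-2}.
\]
Otherwise each vertex is close to at most
$J\le1+M_{n+1}/M=\rho_{n+1}M_{n+1}$ vertices, counting itself.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:dichot}]
Let $G_k$ be the event that all levels $n\ge k$ are sparse, for the alphabet
given by $k$. By Proposition \ref{prop:quick},
\begin{equation}\label{eq:Gk}
\PP(G_k)\ge1-\sum_{n\ge k}6/M_n^2\longrightarrow1\quad\text{as }k\to\infty.
\end{equation}
Let $\om\in G_k$, and compare the first $h_n$ symbols of the names of two
independent random points. Each of these two words meets only the $n$-blocks
containing times $0$ and $h_n-1$. With probability at least $1-4r^2\rho_n$, all
the resulting pairs of vertices are separated. In that case (B), with a
staircase of at most three cells, gives $\lcs\le h_n/25+3\delta_nh_n$. Letting
$n\to\infty$, we get $\gamma_k(\om)\le1/25$. So $T_\om$ is not standard, by
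Theorem \ref{thm:criterion}(i).
\end{proof}

\section{Diagrams whose orders are almost never standard}

\subsection{Zero entropy}

When the series converges and $H=0$, the map $T_\om$ has zero entropy by
\eqref{eq:entropy}. We show that it avoids every other prescribed Kakutani class
as well as the standard one.

\begin{theorem}\label{thm:null}
Let $B$ be balanced, with $\sum M_n^{-2/3}<\infty$ and $H=0$. Let $S$ be any
ergodic transformation. Then for $\PP$-almost every $\om$, the map $T_\om$ is
not a factor of any transformation Kakutani equivalent to $S$. In particular
every Kakutani class has probability zero.
\end{theorem}

Fix $k$ as in Section \ref{sec:quick}. Say that two orders $\om$ and $\om'$ are
\emph{alike} if there are a name for $T_\om$, a name for $T_{\om'}$, and integers
$p_i,q_i\to\infty$ such that
\[
\lcs\big([0,p_i)\times[0,q_i)\big)\ge(p_i+q_i)/4\quad\text{for all }i.
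\]
The ways of coding $S$ into names form a separable space, so if many orders came
from $S$, many pairs of orders would be alike. Approximating equivalences by
codes in this way is a familiar step; compare \cite{orw}. The next proposition
rules this out. Sparseness alone is not enough here: we need to control every
pair of blocks from two different orders, however slowly $(\log M_n)/h_n$
approaches zero. For this we carry an exponential moment from one level to the
next.

\begin{proposition}\label{prop:alike}
Under the hypotheses of Theorem \ref{thm:null}, the following holds for all
large $n_0$. Fix an order up to level $n_0$ for which level $n_0$ is sparse, and
let $\om$ and $\om'$ be independent random extensions of it. Then, on an event of
probability at least $0.99$, the orders $\om$ and $\om'$ are not alike.
\end{proposition}

\begin{proof}
Let $\lambda=\lambda_0/h_{n_0}$, where $\lambda_0$ will depend only on $r$. We
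work upwards from level $n_0$. At each later level we shall \emph{blank} the
blocks of a few vertices in each order, replacing all their symbols by a symbol
that matches nothing. Higher blocks inherit these blanks. For $v,v'\in V_n$,
compare the partly blank block of $v$ for $\om$ with that of $v'$ for $\om'$, and
put
\[
X_n(v,v')=\max_R\big(\lcs(R)-\theta_nl\big)\ge0.
\]
The maximum is over rectangles with integer corners, including the one with
$l=0$. We arrange that
\begin{equation}\label{eq:averages}
\text{each row and each column of }\big(\exp(\lambda X_n(v,v'))\big)_{v,v'}
\text{ has average at most }Z_n.
\end{equation}
The numbers are defined by $\theta_{n_0}=1/50$, $Z_{n_0}=2$, and
\begin{gather*}
y_n=\log(12rZ_n),\qquad K_n=200\,r^2\,2^{n-n_0},\\
\theta_{n+1}=\theta_n+\frac{y_n}{\lambda h_n},\qquad
Z_{n+1}=4r^3K_n^2L_n^2\exp(3y_n).
\end{gather*}

We first check that $\theta_n$ stays small. Let
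$z_j=y_{n_0+j}h_{n_0}/h_{n_0+j}$. We have
$y_{n+1}=3y_n+\log(48r^4K_n^2L_n^2)$ and $h_{n+1}\ge L_nh_n\ge6h_n$. Hence
\[
z_0=\log(24r),\qquad z_{j+1}\le\tfrac12z_j+C(j+1)6^{-j},
\]
so $\sum_jz_j\le C_2$, where $C_2$ depends only on $r$. Take
$\lambda_0=100\,C_2$. Then $\theta_n\le3/100$ for all $n$. Also
$(\log Z_n)/h_n\to0$.

At level $n_0$ nothing is blank. There $X_{n_0}\le\delta_{n_0}h_{n_0}$ on
separated pairs, and $X_{n_0}\le rh_{n_0}$ on all pairs. Since the level is
sparse, the averages in \eqref{eq:averages} are at most
$\exp(\lambda_0\delta_{n_0})+\rho_{n_0}\exp(\lambda_0r)$. This is at most $2$
when $n_0$ is large.

Suppose that \eqref{eq:averages} holds at level $n$, and condition on both orders
up to that level. Let $u,u'\in V_{n+1}$, possibly equal; the orders $\om_u$ and
$\om'_{u'}$ are independent. Let $\widetilde X(u,u')$ be the value of
$X_{n+1}(u,u')$ before any new blanking. A staircase of $g$ cells given by (B)
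has $l/h_n\ge g-3$, so
\begin{equation}\label{eq:staircases}
\exp\big(\lambda\widetilde X(u,u')\big)\le1+\sum_{\text{staircases}}
\exp\big((3-g)y_n\big)\prod_{\text{cells}}\exp(\lambda X_n).
\end{equation}
Describe a staircase by the ranks of the edges that it involves. There are at
most $(rL_n)^22^g$ staircases with $g$ cells, and each involves $g+1$ ranks in
all. By \eqref{eq:falling}, the edges with these ranks have any prescribed
sources with probability at most $(3r/M_n)^{g+1}$. Each cell after the first
brings in exactly one new rank. Summing over the sources, last one first, and
using \eqref{eq:averages}, we see that the product in \eqref{eq:staircases} has
expectation at most
\[
(3r/M_n)^{g+1}\,M_n(M_nZ_n)^g=3r(3rZ_n)^g.
\]
Since $\exp(y_n)=12rZ_n$, it follows that
\[
\E\exp\big(\lambda\widetilde X(u,u')\big)
\le1+3r^3L_n^2\exp(3y_n)\sum_{g\ge1}2^{-g}\le Z_{n+1}/K_n^2.
\]

With probability at least $1-1/K_n$, the average of $\exp(\lambda\widetilde X)$
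over all pairs is therefore at most $Z_{n+1}/K_n$. In that case at most a
proportion $1/K_n$ of the rows have average greater than $Z_{n+1}$, and likewise
for the columns. Blank the $\om$-blocks of these rows and the $\om'$-blocks of
these columns. No entry increases, and the blanked rows and columns now consist
of ones. Thus \eqref{eq:averages} holds at level $n+1$. The construction succeeds
at all levels with probability at least $1-\sum1/K_n\ge0.99$.

Suppose that it succeeds, and take a name for each order. By
\eqref{eq:fractions}, the symbols blanked up to any fixed level $n$ have upper
density at most $\sum_jr^2/K_j\le1/100$ in each name. By \eqref{eq:averages},
every pair of vertices has $X_n\le\lambda^{-1}\log(M_nZ_n)$. Applying (B) to the
partly blank names, and then restoring the blanked symbols, gives
\[
\limsup_{p,q\to\infty}\frac{\lcs([0,p)\times[0,q))}{p+q}
\le\frac1{100}+\frac3{100}+\frac{\log(M_nZ_n)}{\lambda h_n}.
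\]
As $H=0$, we can choose $n$ to make the last term less than $1/100$. So $\om$
and $\om'$ are not alike.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Suppose that the set $E$ of orders for which the conclusion fails has positive
outer measure. By \eqref{eq:Gk} we can fix $k$ such that $E\cap G_k$ has positive
outer measure too. Let $S$ act on $(Y,\nu)$. Let $\mathcal W$ be the space of
measurable maps $\varphi$ from $Y$ to finite words in our alphabet with
$0<\int|\varphi|\,d\nu<\infty$. It is separable for the distance
\[
\Delta(\varphi,\psi)=\int_{\{\varphi\ne\psi\}}(|\varphi|+|\psi|)\,d\nu.
\]

Let $\om\in E$. There are a transformation $S'$, a factor map $\pi$ from $S'$ to
$T_\om$, and an isomorphism $\iota$ between first return maps $S_A$ and
$S'_{A'}$. For $y\in A$, let $\varphi_\om(y)$ be the initial word of the name of
$\pi\iota(y)$ whose length is the return time of $\iota(y)$ to $A'$. For
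$y\notin A$, let $\varphi_\om(y)$ be empty. Kac's formula shows that
$\varphi_\om\in\mathcal W$. For almost every $y$, the concatenation
$\varphi_\om(y)\varphi_\om(Sy)\cdots$ is a name for $T_\om$.

Cover $\mathcal W$ by countably many sets, within each of which
$\Delta(\varphi,\psi)<\frac12\int(|\varphi|+|\psi|)\,d\nu$. For one of these
sets, the orders $\om\in E\cap G_k$ with $\varphi_\om$ in it form a set $E'$ of
positive outer measure. If $\om,\om'\in E'$, then
\[
\int_{\{\varphi_\om=\varphi_{\om'}\}}|\varphi_\om|\,d\nu
>\frac14\int(|\varphi_\om|+|\varphi_{\om'}|)\,d\nu.
\]
Match $\varphi_\om(S^iy)$ with $\varphi_{\om'}(S^iy)$ whenever the two words are
equal. The ergodic theorem then shows that $\om$ and $\om'$ are alike.

Apply the martingale convergence theorem to a measurable hull of $E'$. For
arbitrarily large $n_0$, we obtain an order up to level $n_0$ given which $E'$
has outer measure greater than $0.9$. Level $n_0$ is sparse for this order, since
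$E'\subset G_k$. For two independent extensions, $E'\times E'$ has outer measure
greater than $0.81$. This contradicts Proposition \ref{prop:alike}.
\end{proof}

\subsection{Positive entropy}

Let $B$ be uniform. Then $h(v)=h_n$ for all $v\in V_n$, and $h_{n+1}=L_nh_n$.
Recording the rank of each edge of a path maps $T_\om$ onto the odometer on
$\prod_{n\ge0}\{0,\dots,L_n-1\}$. We call this odometer $O_B$; it does not depend
on $\om$.

\begin{theorem}\label{thm:bernoulli}
Let $B$ be uniform, with $0<H\le\infty$. For $\PP$-almost every $\om$, the map
$T_\om$ is isomorphic to the product of $O_B$ and the Bernoulli shift of entropy
$H$.
\end{theorem}

We shall build $T_\om$ as a factor of the odometer times an independent process,
using the random coding idea from information theory. When $H>0$, level $n$ has
so many vertices that a freshly shuffled $n$-block nearly agrees with one of the
actual $n$-blocks. So we can correct an independent process one level at a time,
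making a summable amount of change.

\begin{proof}
Put $H_n=(\log M_n)/h_n$. Choose $k_1<k_2<\cdots$ such that
\[
\inf_{j\ge k_i}H_j\ge(1-2^{-i})H_{k_i}.
\]
If $H<\infty$, take them far out along a subsequence where $H_n\to H$. If
$H=\infty$, take indices at which the infimum of a tail is attained. Since
$h_n\ge2^{n-1}$, we may also assume that $M_n\ge4^n$ for $n\ge k_1$.

For $k_i<n\le k_{i+1}$, let $n^*$ be an index in $[k_i,n-1]$ at which $H_j$ is
least. Then $n^*\to\infty$. The quantity $(1-H_n/H_{n^*})_+$ is at most the
decrease, at step $n$, in the logarithm of the running minimum of
$H_{k_i},H_{k_i+1},\dots$. Hence
\begin{equation}\label{eq:deficits}
\sum_{n>k_1}\Big(1-\frac{H_n}{H_{n^*}}\Big)_+
\le-\sum_{i\ge1}\log(1-2^{-i})<\infty.
\end{equation}
Let $t_n$ be the largest integer in $[0,h_n/h_{n^*}]$ with
$M_{n^*}^{t_n}\le4^{-n}M_n$. By maximality,
\begin{equation}\label{eq:prefix}
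1-\frac{t_nh_{n^*}}{h_n}\le\Big(1-\frac{H_n}{H_{n^*}}\Big)_+
+\frac{n\log4}{H_{n^*}h_n}+\frac1{M_{n-1}}.
\end{equation}
The right side is summable, by \eqref{eq:deficits}.

An \emph{arrangement} of $V_n$ is a word in which each vertex of $V_n$ appears
$m_n$ times. The sources of the edges into $v\in V_n$, in order, form an
arrangement $\alpha_v$ of $V_{n-1}$. Under $\PP$ the $\alpha_v$ are independent
and uniform. Using $\om$ up to level $n-1$, any arrangement of $V_{n-1}$ expands
into a list of $h_n$ paths from the root to level $n-1$, and also into a word of
length $h_n/h_{n^*}$ over $V_{n^*}$. Call the first $t_n$ letters of this word the
\emph{prefix} of the arrangement.

\emph{The construction.} Fix $\om$. A point $z$ of the odometer divides $\Z$, for
each $n$, into intervals of length $h_n$, which we call \emph{$n$-intervals}.
These divisions are nested. Take $z$ at random, together with independent uniform
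variables in $[0,1]$ indexed by $\Z$. Whenever a random choice is to be made in an
interval, we use unused binary digits of the variable at its left endpoint,
reserving an infinite set of digits for each stage. Everything we do then
commutes with the shift.

At stage $n$, each $n$-interval will carry an arrangement of $V_{n-1}$, and given
$z$ these will be independent and uniform. Expanding them assigns to each time a
path from the root to level $n-1$. We begin at stage $k_1+1$ by choosing such
arrangements.

To pass from stage $n$ to stage $n+1$, consider one $(n+1)$-interval. Label its
$L_n$ subintervals by vertices of $V_n$, using each vertex $m_n$ times. Call a
subinterval \emph{good} if its arrangement has the same prefix as $\alpha_v$,
where $v$ is its label. Choose the labelling uniformly among those with the most
good subintervals. The old arrangements are exchangeable and the rule is
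symmetric, so the labels form a uniform arrangement of $V_n$. Different
$(n+1)$-intervals are independent. This defines stage $n+1$. At the first
$t_nh_{n^*}$ times of a good subinterval, the first $n^*$ edges of the assigned
path have not changed.

\emph{Convergence.} Let $\epsilon_n(\om)$ be the probability that the first $n^*$
edges at time $0$ change in this step. The proportion of subintervals that are not
good is the total variation distance between two empirical distributions of
prefixes: that of the $L_n$ old arrangements, and that of the $M_n$ arrangements
$\alpha_v$. Now average over $\om$ as well. Given $\om$ up to level $n-1$, both
come from independent samples of one law on at most $4^{-n}M_n$ prefixes. By the
Cauchy--Schwarz inequality, the empirical distribution of $N$ samples from a law on
$J$ points is at expected total variation distance at most $\frac12\sqrt{J/N}$
from that law. Time $0$ is uniformly placed in its $(n+1)$-interval, so
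\[
\E\epsilon_n\le2^{-n}+\Big(1-\frac{t_nh_{n^*}}{h_n}\Big).
\]
By \eqref{eq:prefix}, $\sum_n\epsilon_n(\om)<\infty$ for almost every $\om$.

Fix such an $\om$. By the Borel--Cantelli lemma, and since $n^*\to\infty$, the
paths assigned to time $j$ converge almost surely to an infinite path $x^{(j)}$.
Almost surely $j$ and $j+1$ lie in a common $n$-interval for some $n$, and at all
stages after $n$ their paths are consecutive. So $x^{(j+1)}=T_\om x^{(j)}$. The
ranks of the edges of $x^{(0)}$ are the digits of $z$. The law of $x^{(0)}$ is
therefore invariant and gives no mass to maximal or minimal paths, so it is $\mu$.
We have exhibited $T_\om$ as a factor of the product of $O_B$ and a Bernoulli
shift, and this factor determines $z$. By Theorem \ref{thm:thouvenot}, $T_\om$ is
the product of $O_B$ and a Bernoulli shift.

\emph{The entropy.} Let $k=k_i$. The number of arrangements of $V_k$ is
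$L_k!/(m_k!)^{M_k}\ge(M_k/3)^{L_k}$. So at stage $k+1$, the sequence of vertices
at level $k$ has entropy at least $\log(M_k/3)$ per $k$-interval, given $z$. All
later steps have $n^*\ge k$, so they change a given one of these vertices with
probability at most $\sum_{n>k}\epsilon_n$. Fano's inequality gives
\[
\ent(T_\om)\ge\Big(1-\sum_{n>k}\epsilon_n\Big)H_k-\frac{\log6}{h_k}.
\]
Letting $i\to\infty$ gives $\ent(T_\om)\ge H$, and \eqref{eq:entropy} is the
reverse inequality.
\end{proof}

The product of an odometer and a non-trivial Bernoulli shift is an inverse limit
of towers over Bernoulli shifts, and so is loosely Bernoulli \cite{orw}. Also
$H>0$ forces $\sum M_n^{-2/3}<\infty$. Theorems \ref{thm:dichot}, \ref{thm:null}
and \ref{thm:bernoulli} therefore combine as follows.

\begin{corollary}\label{cor:trichot}
For a uniform Bratteli diagram, exactly one of the following holds.
\begin{enumerate}[(i)]
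\item $\sum M_n^{-2/3}=\infty$, and $T_\om$ is almost surely Kakutani equivalent
to an irrational rotation.
\item $\sum M_n^{-2/3}<\infty$ and $H=0$. Then $T_\om$ has zero entropy, it is
almost surely not loosely Bernoulli, and every Kakutani class has probability
zero.
\item $H>0$, and $T_\om$ is almost surely isomorphic to the product of $O_B$ and
the Bernoulli shift of entropy $H$.
\end{enumerate}
In particular, the Kakutani class of $T_\om$ is almost surely constant if and only
if $T_\om$ is almost surely loosely Bernoulli.
\end{corollary}

\begin{example}
Let all the incidence entries be $1$, and take $M_n=1+\lceil n^a\rceil$ with
$a>0$. For $a\le1$, a random Vershik map extends to a homeomorphism \cite{jqy}, and
it is standard. For $1<a\le3/2$, a random order has uncountably many maximal paths
and no continuous Vershik map \cite{jqy}, yet $T_\om$ is still standard. For
$a>3/2$ we are in case (ii): whichever order is drawn first, an independent second
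order almost surely gives a map that is not Kakutani equivalent to it. Finally,
take $M_1=3$ and $M_{n+1}=M_n!$. Then $H_{n+1}\ge(1-1/\log M_n)H_n$, so $H>0$, and
two independent orders almost surely give isomorphic maps.
\end{example}

\end{document}
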